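\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tO}{\widetilde O}

\title{Max-Cut QAOA on Non-Hardware-Native Graphs\\ without Discarding Interactions via Routing in Superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a planar quantum processor, the depth of the Quantum Approximate Optimization Algorithm (QAOA) for \textsc{MAX-CUT} is dominated by routing. Surrogate methods meet a depth budget by deleting edges and repairing the samples classically. We show that, asymptotically, every edge can be kept at depths where such surrogates keep a vanishing fraction. For any $n$-vertex graph of maximum degree $\Delta$, we implement the full cost layer at angle $|\gamma|\le1$ on $n+o(n)$ qubits of a square or heavy-hex lattice, with superpolynomially small error, in two-qubit depth
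\[
\tO\bigl(\sqrt n+|\gamma|\sqrt{n\Delta}+(|\gamma|n\Delta^2)^{1/3}+\Delta\bigr).
\]
At the usual QAOA scale $\gamma=O(\Delta^{-1/2})$, this is $\tO(\sqrt n)$ for all $\Delta\le n^{1/3}$ and $\tO(\Delta)$ for $\Delta\ge n^{2/3}$. Both are optimal among all unitary circuits, up to logarithmic factors. Standard routing gives $O(\min\{n,\Delta\sqrt n\})$, and any SWAP or parity network that executes the edges individually needs depth $\widetilde\Omega(\sqrt{n\Delta})$ on random graphs. Our randomized compiler avoids this barrier by letting each vertex visit its neighbors in superposition. The results are asymptotic, and no experiments are reported.
\end{abstract}

\noindent\textbf{Keywords:} QAOA $\cdot$ MAX-CUT $\cdot$ Qubit Routing $\cdot$ Surrogate Hamiltonians $\cdot$ Amplitude Amplification

\section{Introduction}

QAOA~\cite{farhi} treats an optimization problem on a graph by alternating a cost evolution with a mixer. For \textsc{MAX-CUT}, the cost evolution couples the two endpoints of every edge. Superconducting processors couple only nearby qubits on a plane, so most of these couplings have to be routed, and routing determines the depth.

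Bharati, Earnest-Noble and Majumdar~\cite{bem} address this overhead with a surrogate Hamiltonian. They order the vertices by a Minimum Linear Arrangement (MinLA) heuristic, keep the widest band of edges that fits a two-qubit depth budget $L$, and improve the samples by classical configuration recovery. On 100-vertex instances they keep about half of the edges and observe near-optimal recovered cuts. Graph sparsification~\cite{moondra} also saves resources by removing edges. In both cases, the processor prepares a different state from that of QAOA on the original graph.

Methods that keep every edge come with two general bounds. SWAP strategies~\cite{ogorman,weidenfeller} and parity networks~\cite{dreier} reach all pairs in depth $O(n)$. Coloring the edges and routing one matching at a time gives depth $O(\Delta\sqrt n)$ on a square lattice~\cite{bremner}. Instance-dependent routers improve on fixed strategies in practice~\cite{kotil,dragoi}. To our knowledge, $O(\min\{n,\Delta\sqrt n\})$ is the best published worst-case bound. All these methods execute each edge individually, and they pay as much for a small rotation as for a large one.

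The rotations in QAOA are small. On triangle-free $\Delta$-regular graphs, the optimal single-layer angle is $\gamma=\arctan(1/\sqrt{\Delta-1})$~\cite{wang}, and the scaling $\Delta^{-1/2}$ is also used with more layers~\cite{basso}. All the fixed angles used for 6-regular graphs in~\cite{bem} satisfy $|\gamma|<1.42/\sqrt6$. We therefore ask: \emph{how much depth does the complete cost layer need when its angle is small?}

Our answer rests on the observation that a vertex does not have to meet each of its neighbors. It only has to acquire a phase proportional to their sum. We send one probe from each vertex over the lattice in superposition and let it collect this phase. Our contributions are the following.
\begin{enumerate}
\item \textit{Full cost layers at reduced depth:} For $\gamma=O(\Delta^{-1/2})$, we implement the cost layer of any graph in depth $\tO(\sqrt n+n^{1/3}\sqrt\Delta+\Delta)$ with $o(n)$ ancillas (Theorem~\ref{thm:main}). The samples follow the distribution of full-graph QAOA up to negligible error (Corollary~\ref{cor:qaoa}).
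\item \textit{Optimality:} Every circuit needs worst-case depth $\Omega((\sqrt n+\Delta)/\log n)$ (Theorem~\ref{thm:lower}). This determines the optimal depth up to logarithmic factors when $\Delta\le n^{1/3}$ or $\Delta\ge n^{2/3}$.
\item \textit{Separation from edge-by-edge routing:} On random graphs of average degree $n^{1/3}$, a budget $L=\tO(\sqrt n)$ suffices for us to keep all edges. At this budget, a band routed along a path keeps a fraction $\tO(n^{-1/3})$, whatever the ordering. No SWAP or parity network on $O(n)$ lattice qubits keeps more than $\tO(n^{-1/6})$ (Theorem~\ref{thm:parity}).
\end{enumerate}

Several ingredients are known. The saving in the number of neighbor queries is that of quantum counting~\cite{bhmt}. Recursive amplification over nested squares is due to Aaronson and Ambainis~\cite{aa}, who used it for spatial search by a single walker. We move data by reversible sorting, as in Beals et al.~\cite{beals}, and turn amplitudes into phases by qubitization~\cite{lc}. Low et al.~\cite{lstt} used block encodings to bring the gate count of Trotter steps below the number of terms for structured power-law interactions. What we add is a way to make the spatial recursion compute a \emph{sum} to superpolynomial accuracy on an arbitrary graph, and a proof that $n$ such recursions can share one lattice without congestion.

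Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:probe} constructs one probe, and Section~\ref{sec:lattice} runs all probes together. Section~\ref{sec:compare} gives the lower bounds and the comparison with surrogates. Sections~\ref{sec:discussion} and~\ref{sec:conclusion} discuss scope and open questions. The proofs are in Appendix~\ref{app:proofs}.

\section{Background and Preliminaries}
\label{sec:prelim}

Let $G=(V,E)$ be an unweighted graph with $n$ vertices and degrees at most $\Delta$, where $1\le\Delta\le n$ is an integer. For $x\in\{0,1\}^V$, the cut value is $C_G(x)=\sum_{uv\in E}(x_u+x_v-2x_ux_v)$. QAOA starts from $\ket{+}^{\otimes n}$ and alternates $p$ cost layers $U_C(\gamma_1),\dots,U_C(\gamma_p)$ with layers of single-qubit mixers. Grouping the quadratic terms by vertex gives
\begin{equation}\label{eq:cost}
U_C(\gamma)\ket{x}=e^{-i\gamma C_G(x)}\ket{x}
=\prod_{u\in V}e^{-i\gamma\deg(u)x_u}\;\prod_{u\in V}\exp\Bigl(i\gamma\sum_{v\in N_G(u)}x_ux_v\Bigr)\ket{x}.
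\end{equation}
The first product consists of single-qubit gates, so our task is the second.

Circuits are unitary and consist of single-qubit gates and two-qubit gates on coupled pairs. \emph{Depth} means two-qubit depth. We work on the square lattice, and Appendix~\ref{app:prelim} transfers the results to heavy-hex.

We put $\ell=\lceil\log_2n\rceil$ and assume that $n$ exceeds a suitable constant. The notations $\tO$ and $\widetilde\Omega$ hide fixed powers of $\ell$. A quantity is \emph{negligible} if it is $2^{-\Omega(\ell^2)}$. It stays negligible when we take its square root or multiply it by a polynomial in $n$. If $X$ is a sum of independent indicators with mean at most $\mu$, then $\mathbb Ee^X\le e^{2\mu}$, and hence
\begin{equation}\label{eq:tail}
\Pr[X\ge2\mu+y]\le e^{-y}.
\end{equation}

\section{Collecting the Phase of One Vertex}
\label{sec:probe}

Suppose that a square block of the lattice stores the bits $x_v$ for a set $A$ of at most $\nu$ vertices. A vertex $u$ has at most $s$ neighbors in $A$, where $s\le\nu\le3n$. The \emph{probe} of $u$ is a small register that carries a copy of $x_u$. We fix the basis state $x$, and we want the probe to acquire the phase $e^{i\gamma h}$, where
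\[
h=\sum_{v\in N_G(u)\cap A}x_ux_v\in\{0,\dots,s\}.
\]
The construction has a parameter $Q=3^J$ with $Q^2\le s$, so that $J\le\ell$. We also set
\begin{equation}\label{eq:params}
D=\lceil4s/Q^2\rceil+\ell^4,\qquad \rho=\frac1{8\ell},\qquad W=\frac{\rho QD}{64}\ge1,\qquad t_0=\lceil\log_2s\rceil .
\end{equation}

\subsection{Random Placement and Offsets}

We divide the block into a $Q\times Q$ array of \emph{cells}. A \emph{level-$j$ region} is an aligned $3^j\times3^j$ subarray. Cells have level $0$, the whole block has level $J$, and each region $\omega$ of positive level has nine children $\omega_1,\dots,\omega_9$.

The compiler assigns each vertex of $A$, and each of $s$ \emph{dummies} labeled $1,\dots,s$, to an independent uniform cell. For each cell $c$, it lists the neighbors of $u$ and the dummies assigned to $c$. By~\eqref{eq:tail}, all these lists have length at most $D$, except with negligible probability. We pad them with blanks to length $D$.

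The dummies let us subtract an integer \emph{offset} $\kappa\in\{0,\dots,s\}$ from $h$. Entry $i$ in the list of cell $c$ has the value
\[
y_{c,i}=\begin{cases}x_ux_v,&\text{if it is the neighbor }v,\\-1,&\text{if it is a dummy with label at most }\kappa,\\0,&\text{otherwise.}\end{cases}
\]
Let $Y_c$ be the total value of the items assigned to $c$. Then $\sum_cY_c=h-\kappa$.

\subsection{Recursive Amplification}

The probe has an \emph{address} of $J$ base-nine digits, which selects a cell. It also has a list index $i\in\{1,\dots,D\}$ and one further qubit. Let $\ket{\psi_j}$ be the uniform superposition over the last $j$ digits and the index, with the qubit in state $\ket0$. Let $F_j=2\ket{\psi_j}\bra{\psi_j}-I$. For $z\in[-1,1]$, define for each cell
\[
R_c=\sum_{i=1}^D\ket i\bra i\otimes
\begin{pmatrix}zy_{c,i}&\sqrt{1-z^2y_{c,i}^2}\\ \sqrt{1-z^2y_{c,i}^2}&-zy_{c,i}\end{pmatrix},
\]
and for each region of level $j\ge1$ define
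\begin{equation}\label{eq:recursion}
M_\omega=\sum_{i=1}^9\ket i\bra i\otimes R_{\omega_i},\qquad R_\omega=-M_\omega F_jM_\omega F_jM_\omega .
\end{equation}
All these operators are Hermitian and unitary. Put $a_\omega=\bra{\psi_j}R_\omega\ket{\psi_j}$ and $b_\omega=\bra{\psi_j}M_\omega\ket{\psi_j}$. Since $M_\omega^2=I$, expanding~\eqref{eq:recursion} gives $R_\omega\ket{\psi_j}=2b_\omega\ket{\psi_j}+(1-4b_\omega^2)M_\omega\ket{\psi_j}$. Therefore
\begin{equation}\label{eq:amp}
a_c=\frac{zY_c}{D},\qquad b_\omega=\frac19\sum_{i=1}^9a_{\omega_i},\qquad a_\omega=3b_\omega-4b_\omega^3 .
\end{equation}
These equations define $a_\omega(z)$ as a polynomial of degree at most $3^j$, which we also evaluate at complex $z$. We write $R(z)$ and $a(z)$ for the operator and the polynomial of the whole block. The linear term of $a$ is the sum that we need:
\begin{equation}\label{eq:derivative}
a'(0)=\frac{h-\kappa}{QD}.
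\end{equation}

The higher terms are unwanted. Removing them separately at every level would multiply the cost at every level. We remove them once, at the top, which is possible if $a$ is bounded on a complex disk. This is the reason for the dummies. In~\eqref{eq:amp}, a bias shared by the nine children triples, whereas independent fluctuations keep their size. Pairing the neighbors with dummies makes the paired contributions symmetric about zero, so the odd map $b\mapsto3b-4b^3$ creates no bias from them.

Call a pair of integers $(t,\kappa)$ \emph{valid} if $0\le t\le t_0$, $0\le\kappa\le s$ and $|h-\kappa|\le2^tW$.

\begin{lemma}[Bounded amplitudes]\label{lem:bounded}
Fix $x$ and $u$. Except with negligible probability over the placement, every valid pair $(t,\kappa)$ satisfies $|a_\omega(z)|\le\rho$ for all regions $\omega$ and all complex $z$ with $|z|\le2^{1-t}$.
\end{lemma}

The proof is in Appendix~\ref{app:bounded}. The same bound prevents the probe from concentrating in any part of the block. When the recursion is unrolled, $R(z)$ is, up to sign, a sequence of \emph{elementary steps}. Each is a reflection $F_j$ or the cell step $\sum_c\ket c\bra c\otimes R_c$.

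\begin{lemma}[Spreading]\label{lem:spread}
Let $z\in[-1,1]$ satisfy $|a_\omega(z)|\le\rho$ for all $\omega$. There is a subspace $P(z)$ that contains $\ket{\psi_J}$, is invariant under $R(z)$, and has the following property. If $R(z)$ is run on a unit vector of $P(z)$, then before and after every elementary step, the address lies in any given level-$j$ region with probability at most $2\cdot9^{j-J}$.
\end{lemma}

We prove this in Appendix~\ref{app:spread}.

\subsection{From Amplitudes to Phases}

\paragraph{Step 1: Extracting the linear term:}
Let $K=\ell^2$ and $\lambda_r=\cos\frac{(2r-1)\pi}{2K}$ for $1\le r\le K$. Let $w_r$ be the derivative at $0$ of the $r$th Lagrange basis polynomial for these nodes, and put $\Lambda=\sum_r|w_r|$. Following the linear-combination method of~\cite{cw}, define
\[
S_{t,\kappa}=\sum_r\operatorname{sgn}(w_r)\ket r\bra r\otimes R(2^{-t}\lambda_r),\qquad
\ket\Psi=\sum_r\sqrt{|w_r|/\Lambda}\,\ket r\ket{\psi_J},
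\]
with $\operatorname{sgn}(0)=1$. The operator $S_{t,\kappa}$ is Hermitian and unitary. It takes a single pass through the recursion, with the cell steps controlled on $r$. Appendix~\ref{app:phase} shows that $1\le\Lambda\le\ell^4$ and that, for valid pairs,
\begin{equation}\label{eq:linear}
\bra\Psi S_{t,\kappa}\ket\Psi=\frac{h-\kappa}{2^tQD\Lambda}+\text{negligible}.
\end{equation}

\paragraph{Step 2: Finding a good offset:}
The pair $(t_0,0)$ is always valid. Estimating~\eqref{eq:linear} by Hadamard tests turns a valid pair at scale $t$ into one at scale $t-1$. After $t_0$ refinements, the offset is within $W$ of $h$.

\paragraph{Step 3: Applying the phase:}
We apply $e^{i\gamma\kappa}$ directly and $e^{i\gamma(h-\kappa)}$ by qubitization (Fact~\ref{fact:qsp} in Appendix~\ref{app:prelim}). The product does not depend on which valid offset was found, so Step 2 can be uncomputed. Algorithm~\ref{alg:probe} collects these steps.

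\begin{algorithm}[ht]
\caption{Phase collection by one probe}\label{alg:probe}
\begin{algorithmic}[1]
\State $\kappa_{t_0}\gets0$
\For{$t=t_0,\dots,1$}
\State Run $\ell^{12}$ Hadamard tests of $S_{t,\kappa_t}$ on fresh copies of $\ket\Psi$, without measuring
\State Let $\bar a$ be the mean of their $\pm1$ outcomes
\State Write in a new register $\kappa_{t-1}$ the element of $\{0,\dots,s\}$ nearest to $\kappa_t+2^tQD\Lambda\bar a$
\EndFor
\State Apply the phase $e^{i\gamma\kappa_0}$
\State Prepare a fresh $\ket\Psi$, apply Fact~\ref{fact:qsp} to $S_{0,\kappa_0}$ with $\tau=\gamma QD\Lambda$ and $\delta=2^{-\ell^2}$, and unprepare $\ket\Psi$
\State Run lines 2--6 in reverse
\end{algorithmic}
\end{algorithm}

\begin{lemma}[One probe]\label{lem:phase}
Suppose that $|\gamma|\le1$, the lists have length at most $D$, and the conclusion of Lemma~\ref{lem:bounded} holds. Then Algorithm~\ref{alg:probe} maps $\ket0$ to $e^{i\gamma h}\ket0$ up to negligible error. It uses $\tO(1)$ qubits, $\tO(1+|\gamma|s/Q)$ controlled calls to the operators $S_{t,\kappa}$, and $\tO(1)$ other gates per call. Throughout each call, the address in use lies in any given level-$j$ region with probability at most $3\cdot9^{j-J}$.
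\end{lemma}

Appendix~\ref{app:phase} contains the proof.

\section{Executing the Full Cost Layer on the Lattice}
\label{sec:lattice}

\subsection{Many Probes in One Block}

We now run up to $\nu$ probes in the same block. They follow a common schedule, and each physically moves into the region selected by its address. Lemma~\ref{lem:phase} and the independence of the probes ensure that no region receives much more than its share.

Descending one level triples the number of calls and divides the distance traveled by three. Every level therefore contributes the same routing depth, $\tO(\sqrt\nu)$. The remaining cost is that of reading the lists, which are hard-wired into the circuit. This takes depth $\tO(s)$ in each of the $Q$ cell steps.

\begin{lemma}[One block]\label{lem:block}
Let $A$ and $A'$ have at most $\nu$ vertices each, and let every $u\in A'$ have at most $s$ neighbors in $A$. Assume $|\gamma|\le1$ and $Q^2\le s\le\nu\le3n$. There is a randomly compiled circuit on a square of $\tO(\nu)$ qubits, of depth
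\[
\tO\bigl((1+|\gamma|s/Q)(\sqrt\nu+Qs)\bigr),
\]
that acts on copies of the bits of $A$ and $A'$. For each fixed $x$, except with negligible probability, it applies the phase $\exp\bigl(i\gamma\sum_{u\in A'}\sum_{v\in N_G(u)\cap A}x_ux_v\bigr)$ and restores all its registers, up to negligible error.
\end{lemma}

The layout and its analysis are given in Appendix~\ref{app:block}.

\subsection{Block Schedule and Guarantees}

To balance routing against list reading, we split $V$ at random into $g$ groups and store each group in its own block. The probes circulate through the blocks, one group at a time. We use
\begin{equation}\label{eq:choice}
g=\Bigl\lceil\max\bigl\{1,\ \gamma^2\Delta,\ (\gamma^2\Delta^4/n)^{1/3}\bigr\}\Bigr\rceil,
\end{equation}
and take $Q$ to be the largest power of $3$ not exceeding $\max\{1,|\gamma|\Delta/g\}$. For example, if $\gamma=\Delta^{-1/2}$ and $\Delta\le n^{1/3}$, there is a single block. Each probe then makes only $\tO(\sqrt\Delta)$ queries to its $\Delta$ neighbors.

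\begin{theorem}[Full cost layer]\label{thm:main}
Given $G$ and $|\gamma|\le1$, a randomized polynomial-time compiler outputs a circuit $\mathcal V$ on $n+o(n)$ qubits of the square or heavy-hex lattice, of depth
\begin{equation}\label{eq:main}
\tO\bigl(\sqrt n+|\gamma|\sqrt{n\Delta}+(|\gamma|n\Delta^2)^{1/3}+\Delta\bigr).
\end{equation}
Let $\ket\phi$ be any input state that does not depend on the compiler's random choices, possibly entangled with other systems. Then
\[
\mathbb E\,\bigl\|\mathcal V\ket\phi\ket0-(U_C(\gamma)\ket\phi)\ket0\bigr\|\le2^{-\Omega(\log^2n)} .
\]
\end{theorem}

\begin{corollary}[QAOA with all edges retained]\label{cor:qaoa}
Let $p$ be at most polynomial in $n$, and let $|\gamma_1|,\dots,|\gamma_p|=O(\Delta^{-1/2})$. Except with negligible probability over compilation, the $p$-layer QAOA state of $G$ is prepared with negligible error on $n+o(n)$ qubits in depth
\[
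\tO\bigl(p\,(\sqrt n+n^{1/3}\sqrt\Delta+\Delta)\bigr).
\]
\end{corollary}

Both statements are proved in Appendix~\ref{app:main}. One compiled circuit can be used for all shots. Any classical processing of polynomially many shots, including either recovery procedure of~\cite{bem}, thus behaves as it would on ideal full-graph samples, up to negligible total variation distance.

The theorem also covers edge weights in $[-1,1]$. Truncating the weights to $\ell^2$ binary places causes negligible error. Separating signs and digits then gives $O(\ell^2)$ unweighted layers, each with an angle of magnitude at most $|\gamma|$.

\section{Optimality and Comparison with Surrogates}
\label{sec:compare}

\subsection{Arbitrary Circuits}

The first and last terms of~\eqref{eq:main} are necessary. Information has to cross the lattice, and the circuit has to contain a description of the graph. Appendix~\ref{app:lower} makes these standard arguments precise.

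\begin{theorem}[Lower bound]\label{thm:lower}
Let $3\le\Delta<n$ and $\gamma=\Delta^{-1/2}$. Suppose that for every $n$-vertex graph with degrees at most $\Delta$, a depth-$T$ circuit on $O(n)$ lattice qubits prepares $U_C(\gamma)\ket{+}^{\otimes n}$ on designated qubits, starting from a product state, to trace distance $1/n$. Then $T=\Omega((\sqrt n+\Delta)/\log n)$.
\end{theorem}

The term $n^{1/3}\sqrt\Delta$ is at most $\sqrt n$ when $\Delta\le n^{1/3}$, and at most $\Delta$ when $\Delta\ge n^{2/3}$. In these ranges our depth per layer is optimal up to logarithmic factors. Between them, the gap is at most $\tO(n^{1/12})$.

\subsection{Edge-by-Edge Circuits}

A \emph{parity circuit} consists of CNOT gates, SWAP gates, and diagonal one- and two-qubit gates. Each of its qubits carries a parity of the bits of $x$, and we allow any initial assignment of parities. The circuit \emph{executes} the edge $uv$ if, at some time, $x_u\oplus x_v$ is carried by a qubit or is the sum of the parities on two coupled qubits. This is how SWAP routers and parity networks apply their interactions. As in~\cite{bem}, let $\eta$ denote the fraction of edges that are kept, here the fraction executed.

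\begin{theorem}[Retention under a depth budget]\label{thm:parity}
Let $G$ be an Erd\H{o}s--R\'enyi graph with edge probability $d/n$, where $\ln^2n\le d\le n$. With probability $1-o(1)$, its degrees are at most $3d$, and every parity circuit of depth $L\ge1$ on $O(n)$ qubits satisfies
\[
\eta=O\Bigl(\frac{\log n}d+\frac Ln\Bigr)\ \text{ on a path},\qquad
\eta=O\Bigl(\frac{\log n}d+\frac{L\log n}{\sqrt{nd}}\Bigr)\ \text{ on the lattice}.
\]
\end{theorem}

The proof, in Appendix~\ref{app:parity}, uses a time-slicing argument in the style of Hong and Kung~\cite{hk}. The bound holds for all placements and all choices of edges, so no better ordering can avoid it. Executing every edge takes depth $\Omega(\sqrt{nd}/\log n)$, even on the full lattice. Corollary~\ref{cor:qaoa} is polynomially below this whenever $n^\epsilon\le d\le n^{1-\epsilon}$ for a constant $\epsilon>0$. Taking $d=n^{1/3}$ and $L=\tO(\sqrt n)$ gives the fractions quoted in the introduction. Table~\ref{tab:depth} summarizes the comparison.

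\begin{table}[ht]
\centering
\caption{Worst-case depth of one full cost layer at $\gamma=\Delta^{-1/2}$, omitting constant and logarithmic factors.}\label{tab:depth}
\begin{tabular}{lcccc}
\toprule
&General $\Delta$&$\Delta=n^{1/3}$&$\Delta=n^{1/2}$&$\Delta=n^{2/3}$\\
\midrule
SWAP strategies~\cite{ogorman,weidenfeller}&$n$&$n$&$n$&$n$\\
Edge coloring~\cite{bremner}&$\Delta\sqrt n$&$n^{5/6}$&$n$&$n^{7/6}$\\
Lower bound, edge by edge&$\sqrt{n\Delta}$&$n^{2/3}$&$n^{3/4}$&$n^{5/6}$\\
\textbf{This work}&$\sqrt n+n^{1/3}\sqrt\Delta+\Delta$&$n^{1/2}$&$n^{7/12}$&$n^{2/3}$\\
Lower bound, all circuits&$\sqrt n+\Delta$&$n^{1/2}$&$n^{1/2}$&$n^{2/3}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}
\label{sec:discussion}

Three points delimit what the theorems establish.
\begin{itemize}
\item \textit{Asymptotic scope:} The hidden powers of $\log n$ are large, and we have not optimized them. We claim no improvement over the depths measured in~\cite{bem} for $n\le100$. The gain also requires growing degree, since edge coloring already gives $O(\sqrt n)$ at constant degree. Gates are assumed to be noiseless.
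\item \textit{Solution quality:} The construction removes the discrepancy between the executed and the original Hamiltonian. It does not change the approximation ratio of ideal QAOA, and classical recovery can still be applied afterwards.
\item \textit{Role of randomness:} The placement works with high probability for each fixed input. We do not assert that one placement works for all inputs. This suffices for QAOA, whose ideal intermediate states do not depend on the placement.
\end{itemize}

\section{Conclusion}
\label{sec:conclusion}

At the usual QAOA angles, a cost layer can be polynomially shallower than any circuit that routes its edges individually. For degrees up to $n^{1/3}$, the entire layer fits, up to logarithmic factors, in the time that one qubit needs to cross the processor. Two questions remain open. One is whether the term $n^{1/3}\sqrt\Delta$, which comes from rereading the hard-wired lists, can be removed. The other is whether the logarithmic overhead can be reduced enough to compete with surrogates at practical sizes.

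\appendix

\section{Additional Preliminaries}
\label{app:prelim}

We use the following published results.

\begin{fact}[Routing~\cite{acg}]\label{fact:route}
Any permutation of an $a\times b$ grid can be realized by $O(a+b)$ layers of SWAP gates, which can be found in polynomial time. Hence a depth-$T$ circuit with unrestricted connectivity on the $M$ qubits of a square runs there in depth $O(T\sqrt M)$.
\end{fact}

\begin{fact}[Sorting and lookup~\cite{beals}]\label{fact:sort}
Let $M$ be at most polynomial in $n$. With unrestricted connectivity, each of the following has a reversible circuit of width $\tO(M)$ and depth $\tO(1)$ that restores its scratch space.
\begin{enumerate}
\item[(a)] XOR into an output array the sorted version of an array of $M$ records of $\tO(1)$ bits.
\item[(b)] Given $M$ indices into an array of $M$ bits, XOR each indexed bit into its own target. The indices need not be distinct.
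\end{enumerate}
\end{fact}

\begin{fact}[Qubitization~\cite{lc,haah}]\label{fact:qsp}
Let $S$ be a Hermitian unitary, let $\ket\Psi$ be a unit vector, and put $a=\bra\Psi S\ket\Psi$. For real $\tau$ and $0<\delta<1/2$, there is a circuit that maps $\ket\Psi\ket0$ to within $\delta$ of $e^{i\tau a}\ket\Psi\ket0$. It consists of $O(|\tau|+\log(1/\delta))$ controlled applications of $S$ and of $2\ket\Psi\bra\Psi-I$, interleaved with gates on $O(1)$ additional qubits. These gates depend only on $\tau$ and $\delta$, and can be computed in time polynomial in $|\tau|+\log(1/\delta)$.
\end{fact}

\begin{fact}[Bounded differences~\cite{mcdiarmid}]\label{fact:mcd}
If a real function $f$ of independent variables changes by at most $c_i$ when the $i$th variable changes, then $\Pr[|f-\mathbb Ef|\ge y]\le2\exp(-2y^2/\sum_ic_i^2)$.
\end{fact}

\paragraph{Heavy-hex lattices:}
Send the five qubits of the heavy-hex unit cell $(i,j)$ to the square-lattice sites $(5i,j),\dots,(5i+4,j)$. This bijection changes distances by a bounded factor in both directions. A gate layer on either lattice becomes a family of gates joined by paths of bounded length on the other. These gates split into $O(1)$ classes with disjoint paths, and each class is executed by swapping along the paths and back. Depth thus changes by a constant factor. A square of $O(n)$ qubits needs only $O(\sqrt n)$ extra qubits along its boundary.

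\section{Detailed Proofs}
\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:bounded}}
\label{app:bounded}

\begin{proof}
Fix a valid pair $(t,\kappa)$, a point $z$ with $|z|=2^{1-t}$, and a level-$j$ region $\omega$.

\textit{A clipped recursion.} Define $\tilde a_\omega(Y)$ as in~\eqref{eq:amp}, but project each $b$ radially onto the disk $|b|\le\rho$ before applying $b\mapsto3b-4b^3$. The projection is odd and $1$-Lipschitz. The cubic is odd and $3(1+4\rho^2)$-Lipschitz on that disk. Hence $\tilde a_\omega$ is an odd function of $Y=(Y_c)$. Since $(1+4\rho^2)^J\le2$, induction on the level gives
\begin{equation}\label{eq:lip}
|\tilde a_\omega(Y)-\tilde a_\omega(Y')|\le\mu_j\sum_{c\in\omega}|Y_c-Y'_c|,\qquad \mu_j=\frac{2^{2-t}}{3^jD}.
\end{equation}

There are $h$ items of value $+1$ and $\kappa$ items of value $-1$. Form $\min\{h,\kappa\}$ pairs of opposite value, in a way that does not depend on the placement. Let $Y^0$ be the contribution of these pairs to $Y$.

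\textit{Paired items.} Condition on the unordered pair of cells occupied by each pair. By~\eqref{eq:tail}, except with negligible probability, at most $4s9^{j-J}+\ell^2\le9^jD$ pairs have a member in $\omega$. What remains random is which member of each pair occupies which cell, and these choices are independent and uniform. Reversing all of them negates $Y^0$, so $\tilde a_\omega(Y^0)$ has conditional mean zero.

Reversing one choice changes $\tilde a_\omega(Y^0)$ by at most $4\mu_j$, and has no effect if the pair avoids $\omega$. The squared differences therefore sum to at most $16\mu_j^2\,9^jD\le256/D$. Applying Fact~\ref{fact:mcd} to the real and imaginary parts with $y=\rho/8$ gives
\[
\Pr\bigl[|\tilde a_\omega(Y^0)|>\rho/4\bigr]\le4\exp(-\rho^2D/8192).
\]
This is negligible because $\rho^2D\ge\ell^2/64$.

\textit{Unpaired items.} There are $|h-\kappa|\le2^tW$ of these. By~\eqref{eq:tail}, except with negligible probability, at most $2^{t+1}W9^{j-J}+\ell^2$ of them lie in $\omega$. By~\eqref{eq:lip} and~\eqref{eq:params}, they change $\tilde a_\omega$ by at most
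\[
\frac{8W3^j}{Q^2D}+\frac{4\ell^2}D\le\frac\rho8+\frac4{\ell^2}\le\frac\rho4 .
\]
Thus $|\tilde a_\omega(Y)|\le\rho/2$, except with negligible probability.

\textit{The whole disk.} Take a union bound over all valid pairs, all regions, and $8Q$ equally spaced points on each circle $|z|=2^{1-t}$. This involves polynomially many events. At these points every average of nine children has modulus at most $\rho/2$. No clipping occurs, so $|a_\omega(z)|\le\rho/2$ there.

Let $m$ be the maximum of $|a_\omega|$ on the circle. Since $\deg a_\omega\le Q$, Bernstein's inequality for polynomials bounds the derivative with respect to the angle by $Qm$. Every point of the circle is within angle $\pi/(8Q)$ of a chosen point. Hence $m\le\rho/2+\pi m/8$, which gives $m\le\rho$. The maximum principle extends this bound to the disk.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:spread}}
\label{app:spread}

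\begin{proof}
For a region of level $j\ge1$, put $P_\omega=\operatorname{span}\{\ket{\psi_j},M_\omega\ket{\psi_j}\}$. For a cell, put $P_c=\operatorname{span}\{\ket{\psi_0},R_c\ket{\psi_0}\}$. The space $P_\omega$ is invariant under $M_\omega$ and $F_j$, and $P_c$ is invariant under $R_c$. So at every level $P_\omega$ is invariant under $R_\omega$, and in particular it contains $R_\omega\ket{\psi_j}$. Let $P(z)$ be the space of the whole block.

Consider $\varphi=\alpha\ket{\psi_j}+\beta M_\omega\ket{\psi_j}\in P_\omega$. Its component in child $i$ is
\[
\varphi_i=\tfrac13\bigl(\alpha\ket{\psi_{j-1}}+\beta R_{\omega_i}\ket{\psi_{j-1}}\bigr)\in P_{\omega_i}.
\]
Since $|a_{\omega_i}|\le\rho$ and $|b_\omega|\le\rho$, we have
\begin{equation}\label{eq:ratio}
\|\varphi_i\|^2\le\frac{1+\rho}9\bigl(|\alpha|^2+|\beta|^2\bigr)\le\frac{1+\rho}{9(1-\rho)}\|\varphi\|^2 .
\end{equation}

By induction from the top, the component of the state in a region $\omega$ of positive level belongs to $P_\omega$ whenever no application of $M_\omega$ is in progress. While $M_\omega$ is in progress, the norms of the components in $\omega$ and in its children stay constant. Thus the first and last expressions in~\eqref{eq:ratio} satisfy the inequality at all times. Multiplying along the chain of regions above a level-$j$ region bounds its probability by $9^{j-J}\bigl(\frac{1+\rho}{1-\rho}\bigr)^J\le9^{j-J}e^{3\rho\ell}\le2\cdot9^{j-J}$.
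\end{proof}

\subsection{Proof of Lemma~\ref{lem:phase}}
\label{app:phase}

\begin{proof}
\textit{The linear term.} With $T_q$ denoting the Chebyshev polynomials, the $r$th Lagrange basis polynomial is $\frac1K\bigl(1+2\sum_{q=1}^{K-1}T_q(\lambda_r)T_q(\lambda)\bigr)$. As $|T_q(\lambda_r)|\le1$ and $|T_q'(0)|\le q$, we get $|w_r|\le K$ and $\Lambda\le K^2=\ell^4$. The identity $f'(0)=\sum_rw_rf(\lambda_r)$ holds for polynomials of degree below $K$. Taking $f(\lambda)=\lambda$ shows that $\Lambda\ge1$.

For a valid pair, $f(\lambda)=a(2^{-t}\lambda)$ has modulus at most $1$ on $|\lambda|\le2$. By Cauchy's estimate, its $q$th coefficient has modulus at most $2^{-q}$. The terms of degree at least $K$ contribute at most $2^{1-K}$ on $[-1,1]$, and nothing to $f'(0)$. Therefore
\[
\Bigl|\sum_rw_rf(\lambda_r)-f'(0)\Bigr|\le2^{1-K}\Lambda .
\]
Dividing by $\Lambda$ and using~\eqref{eq:derivative} proves~\eqref{eq:linear}.

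\textit{The offset.} Within lines 2--6, completed test outcomes and offsets are used only as controls. Their squared amplitudes can thus be computed as classical probabilities. Suppose that $(t,\kappa_t)$ is valid. Since $\rho/(512\Lambda)=\Omega(\ell^{-5})$, Fact~\ref{fact:mcd} shows that the mean of $\ell^{12}$ tests is within $\rho/(512\Lambda)$ of its expectation, except with negligible probability. In that case~\eqref{eq:linear} gives
\[
|\kappa_t+2^tQD\Lambda\bar a-h|\le2^tW/8+\text{negligible}\le2^tW/4 .
\]
Rounding at most doubles this error, because $h\in\{0,\dots,s\}$. Hence $(t-1,\kappa_{t-1})$ is valid. By induction, all offsets are valid outside a component of negligible norm.

\textit{The phase.} On each component where $(0,\kappa_0)$ is valid, lines 7 and 8 multiply the state by $e^{i\gamma\kappa_0}e^{i\gamma(h-\kappa_0)}=e^{i\gamma h}$, up to negligible error. Line 9 then returns $e^{i\gamma h}\ket0$, up to negligible error.

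\textit{Resources.} The number of calls is $O(t_0\ell^{12}+|\gamma|QD\Lambda+\ell^2)$, and $QD=\tO(s/Q)$ because $Q^2\le s$. Preparing $\ket\Psi$, reflecting about it and performing line 5 each take $\tO(1)$ gates. For line 5, the rounded increment can be hard-wired for each of the $\ell^{12}+1$ values of $\bar a$.

\textit{Spreading.} For a valid pair, the space $\bigoplus_r\ket r\otimes P(2^{-t}\lambda_r)$ contains $\ket\Psi$. It is invariant under $S_{t,\kappa}$ and under the reflection about $\ket\Psi$. So, outside the negligible invalid component, every call in lines 3 and 8 starts in this space, tensored with the other registers. Decompose the state in the computational basis of $r$ and of the other registers, and apply Lemma~\ref{lem:spread} to each part. A part on which the call is switched off keeps its initial address distribution, which that lemma also covers.

The resulting bound is $2\cdot9^{j-J}$ plus a negligible term. By unitarity, the states during line 9 are negligibly close to those during lines 2--6, up to a phase, so they obey such a bound too. Since $9^{-J}\ge1/(3n)$, all these bounds are at most $3\cdot9^{j-J}$.
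\end{proof}

\subsection{Proof of Lemma~\ref{lem:block}}
\label{app:block}

\begin{proof}
Use one placement for all probes. By~\eqref{eq:tail}, except with negligible probability, every list has length at most $D$ and every cell receives at most $2\nu/Q^2+\ell^2$ vertices. If either condition fails, output the empty circuit. For the fixed $x$, a union bound lets us also assume the conclusion of Lemma~\ref{lem:bounded} for every $u\in A'$.

\textit{Layout.} A probe is stored as a \emph{record} of $\tO(1)$ qubits. The record holds an occupancy flag, the name $u$, the bit $x_u$, and the registers of Algorithm~\ref{alg:probe}. Split the probes into at most $\lceil\nu/Q^2\rceil$ fixed \emph{teams}, each of size at most $Q^2$.

Each cell is a square of side $\sigma=\tO(\sqrt\nu/Q)$. It contains its stored bits, scratch space, and one square \emph{station} of $\tO(1)$ qubits for each team. A station has $B=\ell^2+6$ record slots for each level $0,\dots,J$. The \emph{buffer} of a team in a level-$j$ region consists of the level-$j$ slots of the team's stations in that region. Its capacity is $9^jB$.

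We say that the probes are \emph{at level $j$} if each level-$j$ buffer holds exactly those records of its team whose addresses point into its region. The records are sorted by name and followed by zeros, and all other slots are zero. This representation is unique, so it retains no information about earlier moves. Level-$J$ buffers cannot overflow. By Fact~\ref{fact:route}, the stored bits and the probes can be loaded at level $J$, and unloaded at the end, in depth $\tO(\sqrt\nu)$.

\textit{Changing levels.} To descend from level $j$, XOR into each child buffer the sorted list of the parent's records that point to it, truncated to its capacity. Then XOR the sorted merge of the nine child buffers into the parent buffer. If no child overflows, this clears the parent and leaves the probes at level $j-1$. Ascending is the inverse operation. By Facts~\ref{fact:sort}(a) and~\ref{fact:route}, both take depth $\tO(3^j\sigma)$, in parallel for all teams and regions.

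To apply $M_\omega$, we descend, recurse and ascend. We apply $F_j$ to each record while the probes are at level $j$. This does not alter the leading $J-j$ digits, which determine its buffer. The gates of Algorithm~\ref{alg:probe} between calls are applied at level $J$. All operations of the algorithm on a record are conditioned on its flag. A controlled call is obtained by controlling the reflections, cell steps and signs, but not the moves.

\textit{Cell steps.} The lists of one team in one cell have at most $Q^2D=\tO(s)$ entries in total, all known to the compiler. The station goes through these entries in turn. It XORs each entry into the scratch field of any of its $B$ level-$0$ records whose name and list index match. All stations work in parallel, so this takes depth $\tO(s)$.

A neighbor entry specifies the position of $x_v$ within the cell. All records in the cell fetch their bits together, by Facts~\ref{fact:sort}(b) and~\ref{fact:route}, in depth $\tO(\sigma)$. Each record now determines $y_{c,i}$ and applies the corresponding $2\times2$ matrix, controlled on $r$, with $\tO(1)$ gates. The name and list index are unchanged, so the fetch and the scan can be undone.

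\textit{Depth.} The depth $\theta_j$ of a level-$j$ call satisfies $\theta_0=\tO(\sigma+s)$ and $\theta_j\le3\theta_{j-1}+\tO(3^j\sigma)$. The hidden factors do not depend on $j$. Thus $\theta_J=\tO(Q\sigma+Qs)=\tO(\sqrt\nu+Qs)$. Multiplying by the number of calls in Lemma~\ref{lem:phase} gives the stated depth.

\textit{Overflow.} Consider the ideal evolution, in which all probes run Algorithm~\ref{alg:probe} without capacity limits. For fixed $x$ and a fixed placement, their joint state is a product state. By Lemma~\ref{lem:phase}, the load of a level-$j$ buffer is a sum of independent indicators with mean at most $Q^2\cdot3\cdot9^{j-J}=3\cdot9^j$. Since $9^jB\ge6\cdot9^j+\ell^2$, the buffer overflows with probability at most $e^{-\ell^2}$.

Let $\Pi_j$ project onto the ideal basis states with no overflow at level $j$. Let $E_j$ map these states to their representation at level $j$, and map all other basis states to zero. An operation $U$ performed at level $j$ commutes with $\Pi_j$, and its physical circuit $\widehat U$ satisfies $\widehat UE_j=E_jU$. A move $\widehat U$ from level $j$ to level $j'$ satisfies $\widehat UE_j\Pi=E_{j'}\Pi$, where $\Pi=\Pi_j\Pi_{j'}$. For the current ideal state $\varphi$, it follows that
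\[
\|\widehat UE_j\varphi-E_{j'}\varphi\|\le2\|(I-\Pi)\varphi\|,
\]
which is negligible. We sum these errors over the polynomially many moves. The physical circuit thus agrees with the ideal evolution up to negligible error, and Lemma~\ref{lem:phase} gives the claimed phase.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:qaoa}}
\label{app:main}

\begin{proof}
\textit{The schedule.} We first allow $\tO(n)$ ancillas. Since $|\gamma|\le1$ and $\Delta\le n$, the choice~\eqref{eq:choice} satisfies $1\le g\le\Delta$. Assign the vertices independently and uniformly to $g$ groups, and put
\[
\nu=\lceil2n/g\rceil+\ell^2,\qquad s=\lceil2\Delta/g\rceil+\ell^2 .
\]
By~\eqref{eq:tail}, except with negligible probability, each group has at most $\nu$ vertices and each vertex has at most $s$ neighbors in each group. Otherwise, output the empty circuit. From $g\ge\gamma^2\Delta$ we get $Q^2\le\Delta/g\le s\le\nu$. The choice of $Q$ also gives $|\gamma|s/Q=\tO(1)$.

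Arrange $g$ blocks along a snake in a $\lceil\sqrt g\rceil\times\lceil\sqrt g\rceil$ array. Use CNOT gates to make a stored copy and a traveling copy of each data bit, and route both to the block of its group. This takes depth $\tO(\sqrt n)$.

In each of $g$ rounds, apply Lemma~\ref{lem:block} in every block, with $A$ the stored group and $A'$ the visiting group. Then exchange the traveling groups across the block pairs $(1,2),(3,4),\dots$, and next across $(2,3),(4,5),\dots$. The exchanges take depth $\tO(\sqrt\nu)$, and their product is a single $g$-cycle. Each traveling group therefore visits each block exactly once and returns home.

Finally, erase the copies and apply the single-qubit phases of~\eqref{eq:cost}. For each fixed $x$, the total phase is $e^{-i\gamma C_G(x)}$, with negligible error and negligible failure probability.

\textit{Depth.} The depth is
\[
\tO\bigl(\sqrt n+g(\sqrt\nu+Qs)\bigr)=\tO\bigl(\sqrt{ng}+\Delta+|\gamma|\Delta^2/g\bigr).
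\]
By~\eqref{eq:choice},
\[
\sqrt{ng}=O\bigl(\sqrt n+|\gamma|\sqrt{n\Delta}+(|\gamma|n\Delta^2)^{1/3}\bigr),\qquad
|\gamma|\Delta^2/g\le(|\gamma|n\Delta^2)^{1/3}.
\]
This proves~\eqref{eq:main}.

\textit{Reducing the workspace.} The circuit just described fits in a square of at most $n\ell^c$ qubits, for an absolute integer constant $c$. Split $V$ into $b=\ell^{c+2}$ nearly equal parts. Classifying the edges by the parts of their endpoints gives at most $b^2$ subgraphs, and $U_C(\gamma)$ is the product of their cost layers. After padding with isolated vertices, each subgraph has $n'=2\lceil n/b\rceil$ vertices and degrees at most $\min\{\Delta,n'\}$.

Run the construction on these subgraphs one after another, reusing a square workspace of $n'\ell^c=O(n/\ell^2)$ qubits. The data and the workspace fit in a square of side $(1+O(1/\ell))\sqrt n$. Moving the relevant bits in and out takes depth $O(\sqrt n)$ for each subgraph. Since $b^2=\tO(1)$ and the bound~\eqref{eq:main} is monotone in $n$ and $\Delta$, it is preserved. Errors remain negligible because $\log n'=\Theta(\log n)$.

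All lists and routing schedules can be computed in polynomial time. Computing the gate parameters to $O(\ell^2)$ bits adds only negligible error.

\textit{Superpositions.} Apart from moves that are undone, the data qubits undergo only diagonal gates and serve only as controls. Hence $\mathcal V=\sum_x\ket x\bra x\otimes\mathcal V_x$. Write $\ket\phi=\sum_x\ket x\ket{\xi_x}$, where $\ket{\xi_x}$ belongs to any other systems. By orthogonality,
\[
\mathbb E\bigl\|\mathcal V\ket\phi\ket0-(U_C(\gamma)\ket\phi)\ket0\bigr\|^2
=\sum_x\|\xi_x\|^2\;\mathbb E\bigl\|\mathcal V_x\ket0-e^{-i\gamma C_G(x)}\ket0\bigr\|^2 .
\]
Each expectation on the right is negligible, uniformly in $x$, and $\sum_x\|\xi_x\|^2=1$. Jensen's inequality completes the proof of the theorem.

\textit{Several layers.} Split each cost layer into $O(1)$ layers with angles of magnitude at most $1$. Apply the theorem to the ideal state entering each layer, which does not depend on the compiler. The expected errors add, and the mixers have two-qubit depth zero. Markov's inequality makes the total error negligible, except with negligible probability. Substituting $|\gamma|=O(\Delta^{-1/2})$ in~\eqref{eq:main} proves the corollary.
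\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

\begin{proof}
In the state $U_C(\gamma)\ket{+}^{\otimes n}$, condition on the values $z_w=\pm1$ of $Z_w$ for all $w\ne u$. These values are independent and uniform. The Pauli operator $Y_u$ has conditional expectation $-\sin(\gamma\sum_{w\in N_G(u)}z_w)$. Hence $\langle Z_v\rangle=0$, and for $v\neq u$,
\[
\langle Y_uZ_v\rangle=\begin{cases}-\sin\gamma\,\cos^{\deg(u)-1}\gamma,&uv\in E,\\0,&uv\notin E.\end{cases}
\]
On $[0,1]$ we have $\sin\gamma\ge\gamma/2$ and $\cos\gamma\ge e^{-\gamma^2}$. So on an edge this correlation has magnitude at least $1/(6\sqrt n)$.

\textit{Light cones.} An error of $1/n$ in trace distance leaves the endpoints of each edge correlated. Their backward light cones must intersect, so their output qubits are within distance $2T$. Take $G$ to be a balanced binary tree, whose diameter is at most $2\ell$. All $n$ output qubits are then within distance $4T\ell$ of one another. Thus $n\le(4T\ell+1)^2$, and $T=\Omega(\sqrt n/\log n)$.

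\textit{Counting.} We may assume $1\le T\le n$. A circulant graph with offsets $1,\dots,\lfloor\Delta/2\rfloor$ has $2^{\Omega(nΔ)}$ spanning subgraphs. By the correlation formula, their target states have pairwise trace distance at least $1/(12\sqrt n)$.

After merging consecutive single-qubit gates, a circuit has $O(nT)$ gates. Rounding each to accuracy $n^{-4}$ changes the output by $O(n^{-2})$. The rounded circuit and its designated qubits can be described by $O(nT\log n)$ bits. Different subgraphs require different descriptions, so $T=\Omega(\Delta/\log n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:parity}}
\label{app:parity}

\begin{proof}
With probability $1-o(1)$, the graph has at least $nd/4$ edges. By~\eqref{eq:tail} and union bounds, also with probability $1-o(1)$, its degrees are at most $3d$ and every set of $k$ vertices spans at most $k^2d/n+3k\ln n$ edges, for all $k$. Assume these properties.

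Consider the span of the parities carried by $m$ qubits. The parities of the form $x_u\oplus x_v$ in this span generate a subspace with a basis of at most $m$ such parities. Together they therefore involve at most $2m$ vertices. It follows that the span contains the parities of at most
\begin{equation}\label{eq:span}
4m^2d/n+6m\ln n
\end{equation}
edges.

Now consider a window of $r$ consecutive layers. If an edge is executed in the window, its parity lies in the span of the parities held, at the start of the window, within distance $r+1\le2r$ of some site. Cover the lattice by squares of side $8r$ whose corners lie at multiples of $4r$. On a path, use intervals in the same way. Each ball of radius $2r$ lies in one of these sets, and each qubit lies in at most four of them. We sum~\eqref{eq:span} over the sets, with $m$ the number of circuit qubits in each. These numbers add up to $O(n)$.

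On a path, take a single window with $r=L$. Then $m\le8L$, so $O(Ld+n\log n)$ edges are executed. On the lattice, take $r=\lceil\sqrt{n/d}\rceil$. Then $m=O(n/d)$, so each of the $\lceil L/r\rceil$ windows executes $O(n\log n)$ edges. Dividing by $|E|\ge nd/4$ gives both bounds.
\end{proof}

\end{document}
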